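\documentclass[11pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\SUP}{\textnormal{SUP}}
\newcommand{\LP}{\textnormal{LP}}
\newcommand{\poly}{\textnormal{poly}}
\newcommand{\profit}{U^{\textnormal{P}}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\allowdisplaybreaks

\title{Matching Several Tasks to Many Agents:\\ Optimal Mechanisms and Tight Complexity Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A principal assigns tasks to agents who privately know their success probabilities and effort costs, and pays them only upon success. Bollini, Castiglioni and Marchesi characterized an optimal mechanism for one task, and approximated the supremum profit for several tasks when the number of agents is constant. We give a virtual-utility characterization for any numbers of tasks and agents. With $N$ agents, $M$ distinct tasks in any number of copies, and input size $L$, we compute the supremum profit exactly, decide whether it is attained, and find an optimal mechanism if it is, in deterministic time $L^{O(\min\{N,M\})}$. Under the randomized Exponential Time Hypothesis, this exponent is optimal up to a constant factor. When $N$ and $M$ both grow, merely running a $(1-\epsilon)$-approximate mechanism is \#P-hard for exponentially small $\epsilon$, even with two types per agent. Time polynomial in $L$ and $1/\epsilon$ always suffices, and under the same hypothesis a power of $1/\epsilon$ is unavoidable. The algorithms extend to arbitrary finite sets of actions and outcomes.
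\end{abstract}

\tableofcontents

\section{Introduction}

A principal who hires contractors often faces two incentive problems at once. She does not know how able or how costly each contractor is, and she cannot see whether the one she hires works. This combination is computationally difficult: optimal menus of deterministic contracts are hard to find even for one agent~\cite{GSW21,CMG22}. Randomization helps~\cite{CMG23}, but the general algorithm of~\cite{CBCG24} for several agents lists all joint type profiles.

Bollini, Castiglioni and Marchesi~\cite{BCM26} found a setting where this enumeration can be avoided. Their main theorem (Theorem~3.9) concerns a single task with binary effort and binary outcome. It shows that an optimal mechanism selects an agent of largest positive ironed virtual utility, and it yields a polynomial-time algorithm. The proof orders each agent's types by the ratio of cost to success probability. No such order is available with two tasks, and they show that an optimum may then fail to exist. For several tasks, they obtain a $1-\epsilon$ fraction of the supremum profit in time polynomial in the input size and $\log(1/\epsilon)$, provided that the number of agents is constant (Theorem~5.5). These results leave open even the case of two tasks and many agents, and they raise the following question:
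\begin{quote}
How far beyond one task can optimal mechanisms for many agents be characterized and computed?
\end{quote}

We answer it in the model of~\cite{BCM26}, where $N$ agents have independent types and each can perform at most one of $M$ tasks. We also allow every task to come in several identical copies, so that $M$ counts only distinct tasks. All our mechanisms are exactly Bayesian incentive-compatible and individually rational. We write $L$ for the input size and $\kappa\coloneqq\min\{N,M\}$.

\subsection{Our Contributions}

\paragraph{Multiple tasks: a characterization and an exact algorithm}
Our main result, Theorem~\ref{thm:main}, attaches a virtual utility to each pair of a type and a task. The supremum profit equals the expected weight of a maximum-weight matching under these utilities. If an optimal mechanism exists, then there is one that always selects such a matching, breaks ties by one of polynomially many rules drawn in advance, and makes each agent's contract depend only on its own report and task. Otherwise, the supremum is approached by adding a small probability of a uniformly random assignment. We compute the supremum, decide which case holds, and find the mechanism in deterministic time
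\[
L^{O(\min\{N,M\})}.
\]
In particular, the problem is polynomial for any number of agents and any constant number of distinct tasks. This range contains both tractable cases of~\cite{BCM26}. Their single-task solution remains more explicit: our virtual utilities come from an optimal dual solution, and we do not claim a deterministic or dominant-strategy implementation.

\paragraph{The exponent is optimal}
One would like to remove the restriction on $N$ from~\cite[Theorem~5.5]{BCM26} altogether. Theorem~\ref{thm:hard} shows that this would imply $\mathsf{P}^{\#\mathsf{P}}\subseteq\mathsf{BPP}$, even if every agent has two equally likely types. Under the randomized Exponential Time Hypothesis, it also shows that the exponent must grow linearly with $\kappa$. These bounds apply to any procedure that \emph{runs} a near-optimal mechanism on one report, however the mechanism is represented.

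\paragraph{The dependence on the accuracy}
Under the same hypothesis, a running time polynomial in $L$ must also grow as a power of $1/\epsilon$. Theorem~\ref{thm:fptas} matches this, up to the degree of the polynomial: for all $N$ and $M$, there is a mechanism that earns a $1-\epsilon$ fraction of the supremum and runs in time $\poly(L,1/\epsilon)$. Appendix~\ref{app:general} removes the assumptions of binary effort and binary outcomes from both algorithms.

\subsection{Related Work}

The closest work is~\cite{BCM26}, from which we take the model and the idea of averaging an agent's contract over the other agents' reports. Linear programs for randomized contracts may place a positive expected payment on an event of probability zero. Repairing this by mixing in a solution of larger support is a known device~\cite{CMG23,CBCG24,BCM26}, and we use it too.

Our framework comes from auction theory. Building on~\cite{Mye81,Bor91}, Cai, Daskalakis and Weinberg~\cite{CDW12b} optimize over interim allocations by the ellipsoid method and decompose them into virtual-welfare maximizers. Cai, Devanur and Weinberg~\cite{CDW16} derive virtual values from flows on the incentive constraints. Sections~\ref{sec:virtual} and~\ref{sec:compute} adapt both ideas to hidden effort. Exact polynomial-time algorithms for interim feasibility are known for identical items and for additive bidders~\cite{AFH19,CDW12a}. For matchings, the polynomial-time algorithm of~\cite{CDW12b} samples profiles and is approximate. Our new ingredient is an exact algorithm for a constant number of distinct tasks (Lemma~\ref{lem:oracle}). It groups profiles by the dual prices of the assignment problem~\cite{SS71}. Summing over small certificates of optimality also appears in work on uncertain geometric data~\cite{JLP11}.

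Gopalan, Nisan and Roughgarden~\cite{GNR15} prove that optimal expected revenue or welfare is \#P-hard to compute in several settings, including matchings. As they stress, this does not make the optimal mechanism hard to run. Hardness of finding and running an optimal auction is known for one buyer with exponentially many types~\cite{DDT14}. Our instances list all types explicitly. The grouping step in our bound on the exponent is familiar from lower bounds for $k$-SUM~\cite{PW10}.

Finally, Section~\ref{sec:approx} hides the true input in a sample and solves a linear program on the sample, as Dughmi and Xu~\cite{DX16} do for persuasion. We combine this with Latin hypercube sampling~\cite{MBC79} and with the distribution-preserving resampling of types used in~\cite{HKM11}. For quasi-linear agents, exact incentive compatibility with additive loss has been obtained through Bernoulli factories~\cite{DHKN17,COVZ21}.

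\section{Preliminaries}

\subsection{Multi-Task Setting}

Agent $i\in[N]$ has a set $\Theta_i$ of at most $K$ types. We take these sets to be disjoint, so that a type $\tau$ identifies its agent. Types are drawn independently, and $\tau$ has probability $\mu_\tau>0$. Task $m\in[M]$ has $b_m\in[N]$ copies, each worth $1$ to the principal if completed. The model of~\cite{BCM26} is the case $b_m=1$. An \emph{allocation} is a vector $t\in\{0,\dots,M\}^N$ in which each $m\in[M]$ occurs at most $b_m$ times, where $t_i=0$ means that agent $i$ has no task. Let $\T$ be the set of allocations.

An agent of type $\tau$ who works on task $m$ pays a cost $c_{\tau,m}\in[0,1]$ and succeeds with probability $p_{\tau,m}\in[0,1]$. An agent who shirks pays nothing and fails. We set $p_{\tau,0}=c_{\tau,0}=0$.

A \emph{mechanism} maps a reported profile $\theta$ to a random allocation $t$ and random success payments $\sigma\in\R_+^N$ of finite mean. Each agent sees its task and payment before deciding whether to work. Let $\E_\tau$ and $\Pr_\tau$ refer to the experiment in which the owner of $\tau$ reports $\tau$ and the others report truthfully. Let $[a]_+\coloneqq\max\{a,0\}$. The mechanism is \emph{individually rational} (IR) if $\sigma_ip_{\theta_i,t_i}\ge c_{\theta_i,t_i}$ always holds. It is \emph{Bayesian incentive-compatible} (BIC) if
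\[
\E_\tau\big[\sigma_ip_{\tau,t_i}-c_{\tau,t_i}\big]\ \ge\ \E_{\tau'}\big[[\sigma_ip_{\tau,t_i}-c_{\tau,t_i}]_+\big]\qquad\forall i\in[N],\ \tau,\tau'\in\Theta_i .
\]
Its \emph{profit} is $\E[\sum_ip_{\theta_i,t_i}(1-\sigma_i)]$, and $\SUP$ is the supremum profit of BIC and IR mechanisms. Allowing random payments does not affect $\SUP$ (see Lemma~\ref{lem:regular}). For $\epsilon\in(0,1)$, a mechanism is \emph{$\epsilon$-optimal} if it is BIC and IR and has profit at least $(1-\epsilon)\SUP$.

Let $E$ be the set of pairs $(\tau,m)$ with $m\in[M]$, so $|E|\le NKM$. Let $E^+$ contain the pairs with $p_{\tau,m}>0$. On $E^+$, the \emph{critical value} is $v_{\tau,m}\coloneqq c_{\tau,m}/p_{\tau,m}$. Define
\[
V\coloneqq\max_{(\tau,m)\in E^+}v_{\tau,m},\qquad \Gamma\coloneqq\max_{(\tau,m)\in E}\mu_\tau(p_{\tau,m}-c_{\tau,m})\le1 .
\]
If $\Gamma\le0$, then IR implies that assigning nothing is optimal, so we assume $\Gamma>0$. Then $\SUP\ge\Gamma$. Indeed, for a maximizing pair $(\tau,m)$, the principal can make the owner of $\tau$ a take-it-or-leave-it offer of task $m$ at payment $v_{\tau,m}<1$.

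\subsection{Computational Model}

All data are rational, with total encoding length $L$, and randomized algorithms may toss coins of rational bias. An algorithm \emph{implements $\epsilon$-optimal mechanisms} if, given an instance, $\epsilon$ and a report $\theta$, it outputs a pair $(t,\sigma)$, and the mechanism so defined is $\epsilon$-optimal. Our lower bounds also allow a preprocessing stage that does not see $\theta$ and fails with probability at most $1/10$. Its running time counts toward the total.

We use the equivalence of optimization and separation~\cite[Theorem~6.4.9]{GLS88}. For a rational polyhedron with a known bound on the encoding length of its defining inequalities, each of exact linear optimization and exact separation reduces to the other in deterministic polynomial time. For a polytope, such a bound follows from a bound on the encoding length of its vertices.

The \emph{randomized Exponential Time Hypothesis} (rETH) states that, for some $a>0$, no bounded-error randomized algorithm solves 3-SAT on $n$ variables in time $O(2^{an})$.

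\section{An Optimal Mechanism for Multiple Tasks}\label{sec:exact}

We first express $\SUP$ as the value of a linear program in the interim quantities. Its dual gives the virtual utilities. We then show how to solve the program without listing all type profiles.

\subsection{Reducing to interim values}

For a type $\tau\in\Theta_i$, the \emph{interim values} of a mechanism are
\[
x_{\tau,m}\coloneqq\Pr\nolimits_\tau[t_i=m],\qquad \beta_{\tau,m}\coloneqq\E_\tau\big[\sigma_i\mathbf 1\{t_i=m\}\big].
\]
Let $\X\subseteq[0,1]^E$ be the set of vectors $x$ that arise from some allocation rule. It is the convex hull of the vectors of the deterministic rules. It is also downward closed, since assignments can be cancelled at random.

Let $\C$ be the polyhedral cone of pairs $(x,\beta)\ge0$ that vanish outside $E^+$ and satisfy
\begin{align}
p_{\tau,m}\beta_{\tau,m}-c_{\tau,m}x_{\tau,m}&\ge0&&\forall(\tau,m)\in E,\label{eq:ir}\\
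\sum_m\big(p_{\tau,m}\beta_{\tau,m}-c_{\tau,m}x_{\tau,m}\big)&\ge\sum_m\big[p_{\tau,m}\beta_{\tau',m}-c_{\tau,m}x_{\tau',m}\big]_+&&\forall i,\ \tau\ne\tau'\in\Theta_i.\label{eq:ic}
\end{align}
With one auxiliary variable per positive part, this is a linear system of polynomial size. We study the program
\[
\LP(\X):\qquad\max\ \profit(x,\beta)\coloneqq\sum_{(\tau,m)\in E}\mu_\tau p_{\tau,m}(x_{\tau,m}-\beta_{\tau,m})\quad\text{s.t.}\quad(x,\beta)\in\C,\ x\in\X .
\]
It is feasible and its objective is at most $N$, so it has an optimal solution.

\begin{definition}
A pair $(x,\beta)$ is \emph{valid} if $\beta_e=0$ whenever $x_e=0$. A mechanism is \emph{regular} if each agent's success payment depends only on its own report and task.
\end{definition}

\begin{lemma}\label{lem:regular}
The profit of every BIC and IR mechanism is the value of a valid feasible solution of $\LP(\X)$. Conversely, let $(x,\beta)$ be a valid feasible solution. Any allocation rule with interim vector $x$, together with the payments $\beta_{\tau,m}/x_{\tau,m}$, is a regular BIC and IR mechanism with profit $\profit(x,\beta)$.
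\end{lemma}
\begin{proof}
The interim values of a BIC and IR mechanism are valid, and its profit is $\profit(x,\beta)$. Averaging the IR constraint gives~\eqref{eq:ir}. By Jensen's inequality,
\[
\E_{\tau'}\big[\mathbf 1\{t_i=m\}[\sigma_ip_{\tau,m}-c_{\tau,m}]_+\big]\ge\big[p_{\tau,m}\beta_{\tau',m}-c_{\tau,m}x_{\tau',m}\big]_+,
\]
so BIC gives~\eqref{eq:ic}. If $p_{\tau,m}=0$, then~\eqref{eq:ir} forces $c_{\tau,m}x_{\tau,m}=0$. Hence setting the coordinates outside $E^+$ to zero changes neither the objective nor the left side of~\eqref{eq:ic}. It can only decrease the right side, and it keeps $x$ in $\X$.

For the converse, IR follows from~\eqref{eq:ir}. The payment is constant given the report and the task, so the displayed inequality is an equality, and BIC follows from~\eqref{eq:ic}.
\end{proof}

An optimal solution need not be valid, but one fixed mechanism repairs every solution. The \emph{uniform rule} draws an agent $i$ and a task $m$ uniformly, and assigns $m$ to $i$ if $p_{\theta_i,m}>0$. With payment $V$, its interim values are $x^\circ_e=1/(NM)$ and $\beta^\circ_e=V/(NM)$ on $E^+$, and zero elsewhere. This is a take-it-or-leave-it offer that does not depend on the reports, so $(x^\circ,\beta^\circ)\in\C$. Moreover, $\profit(x^\circ,\beta^\circ)\ge-V$.

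\begin{lemma}\label{lem:mix}
Let $(x,\beta)\in\C$ satisfy $\profit(x,\beta)\ge0$, let $\delta\in(0,1]$, and put $\eta\coloneqq\epsilon\Gamma/(4(1+V))$. Then $(1-\eta)(x,\beta)+\eta\delta(x^\circ,\beta^\circ)$ is a valid point of $\C$ with value at least
\[
(1-\epsilon/4)\,\profit(x,\beta)-(\epsilon/4)\,\SUP .
\]
Consequently, the value of $\LP(\X)$ is $\SUP$.
\end{lemma}
\begin{proof}
The mixture lies in the cone $\C$. It is valid because its $x$-coordinates are positive on $E^+$. The bound follows from $\eta\le\epsilon/4$ and $\eta V\le\epsilon\Gamma/4\le\epsilon\SUP/4$. By Lemma~\ref{lem:regular}, the value of $\LP(\X)$ is at least $\SUP$. For the reverse inequality, form the mixture from an optimal solution with $\delta=1$, apply Lemma~\ref{lem:regular}, and let $\epsilon\to0$.
\end{proof}

\subsection{Defining the virtual utilities}\label{sec:virtual}

With one task, only the incentive constraints between consecutive types matter. With several tasks any constraint may bind, and a misreporting agent may work on some tasks and shirk on others. We therefore use one multiplier per misreport, and one more per misreport and task.

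\begin{definition}
A \emph{flow} $\lambda$ consists of numbers $\lambda_{\tau',\tau}\ge0$, for distinct types $\tau',\tau$ of the same agent, and numbers $\lambda_{\tau',\tau,m}\in[0,\lambda_{\tau',\tau}]$, for $(\tau,m)\in E^+$, such that
\begin{equation}\label{eq:flow}
p_{\tau,m}\sum_{\tau'}\lambda_{\tau,\tau'}\le\mu_\tau p_{\tau,m}+\sum_{\tau'}\lambda_{\tau',\tau,m}\,p_{\tau',m}\qquad\forall(\tau,m)\in E^+.
\end{equation}
Its \emph{virtual utilities} are
\begin{equation}\label{eq:virtual}
\varphi^\lambda(\tau,m)\coloneqq p_{\tau,m}(1-v_{\tau,m})-\frac1{\mu_\tau}\sum_{\tau'}\lambda_{\tau',\tau,m}\big(p_{\tau',m}v_{\tau,m}-c_{\tau',m}\big)
\end{equation}
on $E^+$. We set $\varphi^\lambda\coloneqq-1$ on $E\setminus E^+$ and $\varphi^\lambda(\tau,0)\coloneqq0$.
\end{definition}

For example, let $M=1$ and order the types by critical value. Put $\lambda_{\tau-1,\tau}=\lambda_{\tau-1,\tau,1}=\sum_{\tau'<\tau}\mu_{\tau'}p_{\tau',1}/p_{\tau-1,1}$, with all other multipliers zero. Then~\eqref{eq:virtual} is the virtual utility of~\cite[Lemma~3.8]{BCM26}. In general, minimizing over flows takes the place of ironing.

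\begin{lemma}\label{lem:dual}
We have
\[
\SUP=\min_{\lambda\text{ flow}}\ \E\Big[\max_{t\in\T}\sum_i\varphi^\lambda(\theta_i,t_i)\Big].
\]
Let $\varphi$ be the virtual utility of a minimizing flow. If $(x,\beta)$ is optimal for $\LP(\X)$, then $x$ maximizes $\sum_{\tau,m}\mu_\tau\varphi(\tau,m)x_{\tau,m}$ over $\X$.
\end{lemma}
\begin{proof}
On $E^+$, substitute $\beta_e=v_ex_e+r_e/p_e$. Constraint~\eqref{eq:ir} becomes $r\ge0$, and the objective becomes $\sum\mu_\tau(p_{\tau,m}(1-v_{\tau,m})x_{\tau,m}-r_{\tau,m})$. With auxiliary variables $d\ge0$, the constraint that $\tau'$ does not report $\tau$ reads
\[
\sum_mr_{\tau',m}\ge\sum_md_{\tau',\tau,m},\qquad d_{\tau',\tau,m}\ge\frac{p_{\tau',m}}{p_{\tau,m}}r_{\tau,m}+(p_{\tau',m}v_{\tau,m}-c_{\tau',m})x_{\tau,m}.
\]
Give these inequalities nonnegative multipliers $\lambda_{\tau',\tau}$ and $\lambda_{\tau',\tau,m}$. The Lagrangian is
\begin{align*}
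\sum_{\tau,m}\mu_\tau\varphi^\lambda(\tau,m)x_{\tau,m}
&+\sum_{\tau,m}r_{\tau,m}\Big(\sum_{\tau'}\lambda_{\tau,\tau'}-\mu_\tau-\sum_{\tau'}\lambda_{\tau',\tau,m}\frac{p_{\tau',m}}{p_{\tau,m}}\Big)\\
&+\sum_{\tau',\tau,m}d_{\tau',\tau,m}(\lambda_{\tau',\tau,m}-\lambda_{\tau',\tau}).
\end{align*}
Its supremum over $r,d\ge0$ is finite exactly when $\lambda$ is a flow, and then equals the first sum. It remains to maximize that sum over the vectors $x\in\X$ that vanish outside $E^+$. We may drop the last condition, since $\varphi^\lambda<0$ there and $\X$ is downward closed. The maximum is then attained profile by profile, and equals the expectation in the statement. Strong linear programming duality and Lemma~\ref{lem:mix} give the formula.

For an optimal solution and a minimizing flow, $\SUP=\profit(x,\beta)$ is at most the Lagrangian, which is at most its first sum. That sum is at most $\SUP$ everywhere on $\X$, so $x$ maximizes it.
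\end{proof}

\subsection{Computing an optimal mechanism}\label{sec:compute}

The obstacle to solving $\LP(\X)$ is the constraint $x\in\X$. Optimizing a linear function over $\X$ amounts to averaging a maximum-weight matching over up to $K^N$ profiles.

Call $w\in\mathbb Q^E$ \emph{generic} if $s\cdot w\ne0$ for every nonzero $s\in\{-1,0,1\}^E$, and set $w_{\tau,0}\coloneqq0$. For generic $w$, every profile $\theta$ has a unique allocation $A_w(\theta)$ maximizing $\sum_iw_{\theta_i,t_i}$. Let $x^w$ be the interim vector of the rule $A_w$. The next lemma is the key step. Once the prices of the tasks are fixed, all but $M$ types have a unique favorite option, so profiles can be counted by their total demand.

\begin{lemma}\label{lem:oracle}
For generic $w$, the vector $x^w$ can be computed exactly in time $L^{O(\kappa)}$ times a polynomial in the encoding length of $w$.
\end{lemma}
\begin{proof}
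If $N\le M$, list all profiles. Otherwise, we partition the profiles into $L^{O(M)}$ classes, in each of which an agent's task is determined by its own type.

\paragraph{Prices} For $q\in\R_+^M$, put $q_0\coloneqq0$ and
\[
\Phi_\theta(q)\coloneqq\sum_{m\in[M]}b_mq_m+\sum_{i\in[N]}\max_{0\le m\le M}(w_{\theta_i,m}-q_m).
\]
Minimizing this convex function is the dual of the assignment problem at $\theta$. Say that $\tau$ \emph{demands} $m\in\{0,\dots,M\}$ at $q$ if $m$ maximizes $w_{\tau,m}-q_m$. Complementary slackness gives the following fact.
\begin{quote}
$(*)$ If $q$ minimizes $\Phi_\theta$, then an allocation is optimal if and only if every agent demands what it receives and all copies of every task with $q_m>0$ are assigned.
\end{quote}
Since $\Phi_\theta(q)\ge\sum_mq_m$, there is a lexicographically smallest minimizer $q(\theta)$. Consider the hyperplanes
\[
q_m=0\quad(m\in[M]),\qquad q_m-q_{m'}=w_{\tau,m}-w_{\tau,m'}\quad(\tau\text{ a type},\ 0\le m<m'\le M).
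\]
There are at most $2NKM^2$ of them, and they do not depend on $\theta$. The point $q(\theta)$ is a vertex of their arrangement. Otherwise it would be the midpoint of a segment in $\R_+^M$ on which $\Phi_\theta$ is affine, and one endpoint would be a lexicographically smaller minimizer. Thus $q(\theta)$ belongs to a list of at most $(2NKM^2)^M$ candidates, which we can enumerate.

\paragraph{Few types are tied} Fix a candidate $q\ge0$. Call a type \emph{tied} if it demands at least two options at $q$. We claim that, over all agents together, at most $M$ types are tied. For each tied type, draw one edge between two options that it demands. If there were $M+1$ edges, this multigraph on $\{0,\dots,M\}$ would contain a cycle. Sum the equations $w_{\tau,m}-w_{\tau,m'}=q_m-q_{m'}$ around the cycle. The prices cancel. The edges belong to distinct types and each has a nonzero endpoint, so we obtain $s\cdot w=0$ for a nonzero $s\in\{-1,0,1\}^E$. This contradicts genericity.

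\paragraph{Signatures} The \emph{signature} of $\theta$ at $q$ records which tied types occur in $\theta$ and, for each option $m$, how many untied types in $\theta$ demand $m$. There are at most $2^M(N+1)^{M+1}$ signatures. Suppose that $\theta$ and $\theta'$ have the same signature and that $q(\theta')=q$.

At prices $q'$ near $q$, an untied type that demands $m$ contributes a constant minus $q'_m$ to the dual objective. Hence $\Phi_\theta-\Phi_{\theta'}$ is constant near $q$. For a convex function, being the lexicographically smallest minimizer is a local property: if some point is better than $q$, or equally good and lexicographically smaller, then one of these also holds for points of the connecting segment arbitrarily close to $q$. Therefore $q(\theta)=q$.

Now allocate at $\theta$ by giving each untied type its demand and each tied type its option in $A_w(\theta')$. Every task is used as often as in $A_w(\theta')$. By $(*)$ this allocation is optimal, so it equals $A_w(\theta)$.

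\paragraph{Summation} For each candidate $q$, run a dynamic program that adds the agents one at a time and whose state is the signature so far. It produces a representative profile of every signature that occurs. Run again with one agent's type fixed to $\tau$, it gives the probability of each signature conditional on $\tau$. Keep a signature if its representative $\theta'$ satisfies $q(\theta')=q$, which we test with $M+1$ linear programs.

By the previous step, the kept pairs of a price and a signature partition the profiles. Within each class, the task of every type that occurs is known from $q$ and $A_w(\theta')$. So $x^w_{\tau,m}$ is the sum of the conditional probabilities of the classes in which $\tau$ receives $m$. All probabilities involved have encoding length $\poly(L)$, and the time bound follows.
\end{proof}

We now apply the ellipsoid method, in the manner of~\cite{CDW12b}.

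\begin{lemma}\label{lem:ellipsoid}
For inputs of encoding length $\poly(L)$, the following can be done in deterministic time $L^{O(\kappa)}$, with outputs of encoding length $\poly(L)$:
\begin{enumerate}
\item[(i)] solve a linear program given by explicit inequalities and the constraint $x\in\X$;
\item[(ii)] given $x\in\X$, find a lottery over at most $NKM+1$ rules $A_w$ whose interim vector is $x$.
\end{enumerate}
\end{lemma}
\begin{proof}
The vertices of $\X$ have encoding length $\poly(L)$, since the product of the denominators of all $\mu_\tau$ is a common denominator for them. To maximize $a\cdot x$ over $\X$, put $\hat w_{\tau,m}\coloneqq a_{\tau,m}/\mu_\tau$ and let $D$ be a common denominator of $\hat w$. Number the pairs $e=1,\dots,|E|$ and set $w_e\coloneqq\hat w_e+2^{-e}/D$. For nonzero $s\in\{-1,0,1\}^E$, the number $s\cdot\hat w$ is a multiple of $1/D$, while $0<|s\cdot(w-\hat w)|<1/D$. So $w$ is generic, and $A_w(\theta)$ is optimal for $\hat w$ at every profile. Hence $x^w$ maximizes $a\cdot x$, and Lemma~\ref{lem:oracle} is an optimization oracle for $\X$. This yields a separation oracle for $\X$, and then~(i).

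For~(ii), run the separation algorithm on $x$. Let $Y$ be the set of points $x^w$ that the optimization oracle returns during the run, together with one arbitrary such point. Every answer is also a correct answer for the polytope $\mathrm{conv}(Y)$, which obeys the same bound on encoding length. The algorithm reports membership, so $x\in\mathrm{conv}(Y)$. A basic solution of the corresponding explicit linear system uses at most $|E|+1$ points of $Y$.
\end{proof}

To decide whether the supremum is attained, we must look for a valid point among the optimal solutions.

\begin{lemma}\label{lem:support}
Let $Q$ be a polyhedron of pairs $(x,\beta)\ge0$ on which $x$ is bounded. For $Z\subseteq E$, let $Q_Z\coloneqq\{(x,\beta)\in Q:\beta_e=0\ \forall e\in Z\}$. With polynomially many linear optimizations over sets $Q_Z$, we can decide whether $Q$ has a valid point. If it does, we also find a set $Z$ such that $Q_Z$ contains all valid points of $Q$, and a valid point with $x_e>0$ for every $e\notin Z$.
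\end{lemma}
\begin{proof}
Start with $Z=\emptyset$, and maintain that $Q_Z$ contains all valid points of $Q$. If $Q_Z$ is empty, there is no valid point. Otherwise, maximize each $x_e$ over $Q_Z$, and let $Z'$ be the set of coordinates whose maximum is zero. Every valid point lies in $Q_{Z'}$. If $Z'\not\subseteq Z$, replace $Z$ by $Z\cup Z'$ and repeat, which happens at most $|E|$ times. If $Z'\subseteq Z$, then the average of the maximizers lies in $Q_Z$ and has $x_e>0$ for all $e\notin Z$, so it is valid.
\end{proof}

We can now state the main result. A \emph{virtual-utility lottery} for $\varphi$ is a lottery over at most $NKM+1$ rules $A_w$, each of which maximizes $\sum_i\varphi(\theta_i,t_i)$ at every profile. The weights $w$ thus serve only to break ties.

\begin{theorem}\label{thm:main}
Every instance has virtual utilities $\varphi$ of the form~\eqref{eq:virtual} with the following properties.
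\begin{enumerate}
\item[(a)] $\SUP=\E[\max_{t\in\T}\sum_i\varphi(\theta_i,t_i)]$.
\item[(b)] If $\SUP$ is attained, then it is attained by a regular mechanism whose allocation rule is a virtual-utility lottery.
\item[(c)] There is always a virtual-utility lottery that, for every $\epsilon\in(0,1)$, yields a regular $\epsilon$-optimal mechanism when it is replaced by the uniform rule with a suitable probability $\eta\le\epsilon$.
\end{enumerate}
In time $L^{O(\min\{N,M\})}$, a deterministic algorithm computes $\SUP$, decides whether it is attained, and finds the lottery in~(c) and, if it exists, the mechanism in~(b). After this computation, the mechanism in~(b) runs in time $\poly(L)$ and the one in~(c) runs in time $\poly(L,\log(1/\epsilon))$.
\end{theorem}
\begin{proof}
Take $\varphi$ from Lemma~\ref{lem:dual}, which gives~(a). Let $(x,\beta)$ be any optimal solution of $\LP(\X)$, and decompose $x$ into at most $NKM+1$ points $x^w$ with positive coefficients. Since $x$ maximizes expected virtual utility over $\X$, so does each $x^w$. Every profile has positive probability, so each $A_w$ maximizes virtual utility at every profile. Thus Lemma~\ref{lem:ellipsoid}(ii), applied to an optimal solution, returns a virtual-utility lottery.

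Lemma~\ref{lem:ellipsoid}(i) finds an optimal solution, whose value is $\SUP$. Lemma~\ref{lem:mix} with $\delta=1$ and Lemma~\ref{lem:regular} then give~(c), with payments
\[
\frac{(1-\eta)\beta_{\tau,m}+\eta\beta^\circ_{\tau,m}}{(1-\eta)x_{\tau,m}+\eta x^\circ_{\tau,m}}.
\]
By Lemma~\ref{lem:regular}, $\SUP$ is attained exactly when the set $Q$ of optimal solutions has a valid point. Lemmas~\ref{lem:support} and~\ref{lem:ellipsoid}(i) decide this and find such a point. Decomposing it and applying Lemma~\ref{lem:regular} gives~(b). Running either mechanism requires one draw from a lottery and at most one maximum-weight matching computation.
\end{proof}

\section{Hardness of Running an Optimal Mechanism}\label{sec:hard}

We now show that the running time in Theorem~\ref{thm:main} cannot be substantially improved. It would not be enough to make an interim probability hard to compute, because a mechanism can sample an event without knowing its probability. We instead build an agent whose task changes abruptly when such a probability crosses a threshold.

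Consider $k$ lists of $K\ge2$ nonnegative integers $a_{j,1},\dots,a_{j,K}$, and an integer $T$ with $0\le T<\sum_j\max_sa_{j,s}$. Let $S\coloneqq\sum_ja_{j,\theta_j}$, where the indices $\theta_j$ are independent and uniform. Put
\[
\rho\coloneqq\Pr[S\le T]<1,\qquad\delta\coloneqq K^{-k},\qquad W\coloneqq1+\sum_j\max_sa_{j,s}.
\]
Since $\rho$ is a multiple of $\delta$, every threshold $\bar\rho\in\{0,\delta,\dots,1-\delta\}$ satisfies either $\rho\le\bar\rho$ or $\rho\ge\bar\rho+\delta$.

\begin{lemma}\label{lem:gadget}
Given the lists, $T$ and $\bar\rho$, we can construct in polynomial time an instance with $k+1$ agents, $k+4$ single-copy tasks, and uniform priors on at most $K$ types. It has a type $h$ and a task $B$ with the following property for $\epsilon\coloneqq\delta/(640W(k+1))$. Every $\epsilon$-optimal mechanism has $x_{h,B}\le1/10$ if $\rho\le\bar\rho$, and $x_{h,B}\ge9/10$ if $\rho\ge\bar\rho+\delta$.
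\end{lemma}
\begin{proof}
Put $g\coloneqq1/(16W)\le1/32$ and $z\coloneqq\frac14+4g(T+\frac12)<\frac12$. The tasks are $o_0,\dots,o_k,A,B,C$.

Each \emph{chain agent} $j\in[k]$ has a uniform type $\theta_j\in[K]$ and zero costs. Its success probability is $1$ on $o_{j-1}$, is $1-\frac1{4k}-4ga_{j,\theta_j}$ on $o_j$, and is $0$ elsewhere. The last agent has two equally likely types $\ell$ and $h$. Its pairs $(p,c)$ are $(0,0)$ on $o_1,\dots,o_k$, and otherwise as follows:
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
 & o_0 & A & B & C\\\hline
\ell & (1,\ 1-z) & (\frac12,\ \frac12) & (\frac12,\ \frac12+\frac32g\delta) & (1,1)\\
h & (\frac g{1-z},\ 0) & (\frac12,\ \frac12-g\bar\rho) & (\frac12,\ \frac12-g\bar\rho+\frac12g\delta) & (0,0)
\end{array}
\]
All entries lie in $[0,1]$. The idea is that $\ell$ should receive $o_0$ exactly when $S\le T$, which forces the principal to leave utility $g\rho$ to $h$. Type $h$ performs $A$ more cheaply than $B$. However, a contract for $A$ that leaves $h$ more than $g\bar\rho$ attracts $\ell$, whereas for $B$ this happens only above $g(\bar\rho+\delta)$.

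\paragraph{Bounding the surplus} Fix a BIC and IR mechanism with profit $P$. Let $\xi\coloneqq x_{\ell,o_0}$, let $x_0,x_A,x_B$ be the interim probabilities that $h$ receives $o_0,A,B$, and let $u_\ell,u_h\ge0$ be the truthful utilities of the two types. The \emph{surplus} of an allocation is the sum of $p-c$ over its assignments. The profit is the expected surplus minus the agents' expected utilities.

The chain agents generate surplus at most $k$. If $o_0$ is taken by the last agent, they can all have positive success probability only if each agent $j$ receives $o_j$. Their surplus is then $k-\frac14-4gS$, which exceeds the bound $k-1$ that holds for any other assignment.

Type $\ell$ generates surplus $z$ on $o_0$ and at most zero elsewhere. So, given $\ell$, the total surplus is at most $k+4g(T+\frac12-S)$ if $\ell$ receives $o_0$, and at most $k$ otherwise. Let $G\coloneqq4g\,\E[[T+\frac12-S]_+]$. With probability at least $[\rho-\xi]_+$, we have $S\le T$ but $\ell$ does not receive $o_0$, and each such profile loses at least $2g$. The expected surplus given $\ell$ is therefore at most $k+G-2g[\rho-\xi]_+$.

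Type $h$ generates surplus $g\bar\rho$ on $A$ and $g\bar\rho-g\delta/2$ on $B$. If it receives $o_0$, the total surplus is at most $k-\frac14+2g\le k-g$. Using $x_A+x_B\le1$, we obtain
\begin{equation}\label{eq:surplus}
2(P-k)\le G-2g[\rho-\xi]_++g\bar\rho-\tfrac12g\delta x_B-gx_0-u_\ell-u_h.
\end{equation}

\paragraph{Bounding the utilities} By IR, a contract that gives $o_0$ to $\ell$ pays at least $1-z$, and so is worth at least $g$ to $h$. Thus
\begin{equation}\label{eq:uh}
u_h\ge g\xi\ge g\rho-g[\rho-\xi]_+ .
\end{equation}
Now let $\ell$ report $h$. By working on $A$ or $B$, it earns what $h$ would earn, less $g\bar\rho$ or $g(\bar\rho+\delta)$ respectively. On $o_0$ with payment $\sigma$, it earns $[\sigma-(1-z)]_+\ge\frac g{1-z}\sigma-g$, which is what $h$ would earn, less $g$. On all other tasks $h$ earns zero. Hence
\begin{equation}\label{eq:ul}
u_\ell\ge u_h-g(\bar\rho+\delta x_B+x_0).
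\end{equation}
Substitute into~\eqref{eq:surplus} either $u_\ell\ge0$ or~\eqref{eq:ul}, and then~\eqref{eq:uh}. This gives, respectively,
\begin{align}
2(P-k)&\le G+g(\bar\rho-\rho)-\tfrac12g\delta x_B,\label{eq:no}\\
2(P-k)&\le G+2g(\bar\rho-\rho)+\tfrac12g\delta-\tfrac12g\delta(1-x_B).\label{eq:yes}
\end{align}

\paragraph{Optimal mechanisms} Give $\ell$ task $o_0$ at payment $1-z$ when $S\le T$, and task $C$ otherwise. Chain agent $j$ receives $o_j$ if $\ell$ takes $o_0$, and $o_{j-1}$ otherwise. The chain agents are paid zero, so all their reports give utility zero. By reporting $\ell$, type $h$ earns exactly $g\rho$, whatever the payment for $C$.

If $\rho\le\bar\rho$, give $h$ task $A$ at the payment that makes $u_h=g\rho$, and pay $1$ for $C$. Then $u_\ell=0$, and $\ell$ earns $[g\rho-g\bar\rho]_+=0$ by misreporting. This mechanism is BIC and IR, and it satisfies~\eqref{eq:no} with equality and $x_B=0$.

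If $\rho\ge\bar\rho+\delta$, give $h$ task $B$ at the payment that makes $u_h=g\rho$, and pay $1+g(\rho-\bar\rho-\delta)/(1-\rho)$ for $C$. Then $u_\ell=g(\rho-\bar\rho-\delta)$, which is also what $\ell$ earns by misreporting. This mechanism is BIC and IR, and it satisfies~\eqref{eq:yes} with equality and $x_B=1$.

It follows that every BIC and IR mechanism has $\SUP-P\ge g\delta x_B/4$ in the first case, and $\SUP-P\ge g\delta(1-x_B)/4$ in the second. Since $\epsilon\,\SUP\le\epsilon(k+1)=g\delta/40$, the lemma follows.
\end{proof}

One run of the mechanism therefore compares $\rho$ with $\bar\rho$, and repeated runs recover $\rho$ exactly.

\begin{theorem}\label{thm:hard}
The following hold even if every task has one copy and all priors are uniform.
\begin{enumerate}
\item[(a)] If $\epsilon$-optimal mechanisms can be implemented in time $\poly(L,\log(1/\epsilon))$ on instances with $K=2$, then $\mathsf P^{\#\mathsf P}\subseteq\mathsf{BPP}$.
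\end{enumerate}
Moreover, under rETH there is a constant $\gamma>0$ such that:
\begin{enumerate}
\item[(b)] for every sufficiently large fixed $\kappa$, they cannot be implemented in time $O((L+\log(1/\epsilon))^{\gamma\kappa})$ on instances with $N=\kappa$ and $M=\kappa+3$;
\item[(c)] they cannot be implemented in time $\poly(L)\cdot(1/\epsilon)^\gamma$ on instances with $K=2$.
\end{enumerate}
\end{theorem}
\begin{proof}
In the instance of Lemma~\ref{lem:gadget}, draw the chain types from their priors, report $h$ for the last agent, and check whether that agent receives $B$. This decides whether $\rho>\bar\rho$ with error probability at most $1/5$, including a failure of preprocessing. Binary search with majority votes then finds the number of choices with $S\le T$, with high probability, using $\poly(k\log K)$ runs. For $T$ outside the assumed range, this count is trivial.

For the lists $\{0,a_j\}$, this is the number of solutions of a knapsack inequality, which is \#P-hard to compute (see, e.g.,~\cite{DF88}). This proves~(a).

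The textbook reduction from 3-SAT to Subset Sum produces $n$ integers and a target, all below $4^n$, where $n$ is linear in the number of variables and clauses. By the sparsification lemma~\cite{IPZ01}, rETH also holds with the number of variables and clauses in the exponent. So there is $\gamma_0>0$ such that these Subset Sum instances have no randomized algorithm with running time $O(2^{\gamma_0n})$. Put $\gamma\coloneqq\gamma_0/5$.

For $k\le n$, pad the integers with zeros and split them into $k$ groups of size $\lceil n/k\rceil$. Let list $j$ contain the $K=2^{\lceil n/k\rceil}$ subset sums of group $j$. A target $T$ is a subset sum exactly when the counts for $T$ and $T-1$ differ. We can thus solve the instance with $\poly(n)$ runs. As $K^k\le4^n$ and $W\le n4^n+1$, each run has
\[
L\le2^{n/k}\poly(n),\qquad1/\epsilon\le16^n\poly(n).
\]
An algorithm as in~(b), with $k=\kappa-1>1/\gamma_0$, gives total time $(2^{n/k}+2^{2\gamma n})\poly(n)$. An algorithm as in~(c), with $k=n$, gives total time $2^{4\gamma n}\poly(n)$. Both contradict the choice of $\gamma_0$.
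\end{proof}

\section{Many Tasks and Many Agents}\label{sec:approx}

It remains to match Theorem~\ref{thm:hard}(c). We hide the reported profile in a random table whose distribution no single agent can influence. We then solve $\LP(\X)$ with $\X$ replaced by a polytope that depends only on the table. Incentive compatibility holds for every table, so sampling error affects only the profit.

\subsection{Building the mechanism}

In this section, let
\[
\delta\coloneqq\epsilon/4,\qquad R\coloneqq\lceil3N^3K^2M^2/\delta^2\rceil^2,\qquad n\coloneqq R^2.
\]
Each agent has a deck of $n$ distinct cards. For each of its types $\tau$ with $n\mu_\tau\ge R$, exactly $\lfloor n\mu_\tau\rfloor$ cards carry the label $\tau$. The other cards, at most $KR$ of them, are blank. Let $\pi_\tau$ be the distribution that gives probability $1/(n\mu_\tau)$ to each card labeled $\tau$ and spreads any remaining probability evenly over the blank cards. Drawing $\tau$ from the prior and then a card from $\pi_\tau$ produces a uniform card.

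Given a report $\theta$, the mechanism draws a card from $\pi_{\theta_i}$ for each agent $i$. It places these cards in a uniformly chosen column $s^\star$ of an $N\times n$ table $H$. It fills the rest of row $i$ with the other cards of agent $i$, in uniformly random order.

\begin{lemma}\label{lem:table}
Suppose that agent $i$ reports $\tau$ and the others are truthful. Then the rows of $H$ are independent uniform permutations, and $\Pr_\tau[s^\star=s\mid H]=\pi_\tau(H_{i,s})$.
\end{lemma}
\begin{proof}
The other agents' cards are independent and uniform. So the probability of a pair $(H,s)$ is
\[
\frac1n\cdot\pi_\tau(H_{i,s})\cdot\frac1{n^{N-1}}\cdot\frac1{((n-1)!)^N}=\frac{\pi_\tau(H_{i,s})}{(n!)^N}.
\]
Summing over $s$ gives $(n!)^{-N}$, and both claims follow.
\end{proof}

A \emph{plan} for $H$ has two parts. For each column $s$ without blank cards, it has a matrix $z^s\ge0$ with $\sum_mz^s_{i,m}\le1$ and $\sum_iz^s_{i,m}\le b_m$. For each type $\tau$, it has a vector $z_\tau\ge0$ with $\sum_mz_{\tau,m}\le1$. To \emph{execute} a plan, with probability $\delta$ give a uniform task to a uniform agent. Otherwise, inspect column $s^\star$:
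\begin{itemize}
\item if it has no blank card, draw an allocation with marginals $z^{s^\star}$, using a Birkhoff--von Neumann decomposition;
\item if its only blank card is in row $i$, give agent $i$ task $m$ with probability $z_{\theta_i,m}$, and give nothing to the others;
\item if it has several blank cards, assign nothing.
\end{itemize}
For $\tau\in\Theta_i$, let $Z_{\tau,m}(s)$ be $z^s_{i,m}$ if column $s$ has no blank card, $z_{\tau,m}$ if its only blank card is in row $i$, and $0$ otherwise. By Lemma~\ref{lem:table}, the interim probabilities of the plan conditional on $H$ are
\[
\bar x_{\tau,m}=\frac\delta{NM}+(1-\delta)Y_{\tau,m},\qquad\text{where}\quad Y_{\tau,m}\coloneqq\sum_s\pi_\tau(H_{i,s})Z_{\tau,m}(s).
\]
Let $\X_H$ be the set of vectors $x$ with $0\le x\le\bar x$ for some plan. It is convex and contains $\delta x^\circ$. Since $\bar x$ is affine in the plan, $\LP(\X_H)$ is an explicit linear program of size $\poly(L,1/\epsilon)$.

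The mechanism solves $\LP(\X_H)$ and applies Lemma~\ref{lem:mix} to the solution. This gives a valid point $(x^H,\beta^H)\in\C$ and a plan with $x^H\le\bar x$. These computations are deterministic and use $H$, but not $s^\star$ or $\theta$. The mechanism then executes the plan. If an agent who reported $\tau$ receives task $m$, it keeps the task with probability $x^H_{\tau,m}/\bar x_{\tau,m}$, and its success payment is $\beta^H_{\tau,m}/x^H_{\tau,m}$.

\subsection{Bounding the loss in profit}

\begin{lemma}\label{lem:sample}
With probability at least $1-\delta$ over a uniform table $H$, the value of $\LP(\X_H)$ is at least $(1-\delta)\SUP$.
\end{lemma}
\begin{proof}
Let $(x^\star,\beta^\star)$ be optimal for $\LP(\X)$, and fix an allocation rule with interim vector $x^\star$. Consider the plan in which $z^s$ is the matrix of marginals of this rule at the labels of column $s$, and $z_{\tau,m}=x^\star_{\tau,m}$. Fix $e=(\tau,m)$ with $\tau\in\Theta_i$, and condition on row $i$.

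Let $s$ be a column with $\pi_\tau(H_{i,s})>0$. Its other cards are independent and uniform, so we may generate them by first drawing the other agents' types from the prior. Unless one of these cards is blank, which has probability at most $NK/R$, the labels equal those types. Hence $\E[Z_e(s)]\ge x^\star_e-NK/R$.

If $H_{i,s}$ is blank, then $Z_e(s)\le x^\star_e$, and so $\E[[x^\star_e-Z_e(s)]_+]\le NK/R$. If some cards are labeled $\tau$, then at least $R$ are. Let $\bar Z$ be the average of $Z_e(s)$ over their columns. In any other row, the cards in two given columns are within total variation distance $1/n$ of two independent cards. Two terms of $\bar Z$ lie in $[0,1]$, so their covariance is at most $N/n$. Thus $\bar Z$ has variance at most $1/R+N/n$, and
\[
\E\big[[x^\star_e-\bar Z]_+\big]\le\frac{NK}R+\sqrt{\frac1R+\frac Nn}\le\frac{3NK}{\sqrt R}.
\]
Now $Y_e$ is a convex combination of $\bar Z$, when it is defined, and the terms of the blank cards. By convexity, $\E[[x^\star_e-Y_e]_+]\le3NK/\sqrt R$.

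By Markov's inequality and a union bound over $E$, we have $Y_e\ge x^\star_e-\delta/(NM)$ for every $e$, except with probability at most $3N^3K^2M^2/(\delta\sqrt R)\le\delta$. On this event $\bar x\ge(1-\delta)x^\star$. As $\C$ is a cone, $(1-\delta)(x^\star,\beta^\star)$ is then feasible for $\LP(\X_H)$.
\end{proof}

\begin{theorem}\label{thm:fptas}
For all $N$ and $M$, $\epsilon$-optimal mechanisms can be implemented in worst-case time $\poly(L,1/\epsilon)$, with no probability of failure.
\end{theorem}
\begin{proof}
The mechanism above runs in the stated time, and it is IR by~\eqref{eq:ir}. By Lemma~\ref{lem:table}, an agent's report does not affect the distribution of $H$. Conditional on $H$, reporting $\tau$ yields task $m$ with probability $x^H_{\tau,m}$ at payment $\beta^H_{\tau,m}/x^H_{\tau,m}$. By~\eqref{eq:ic}, reporting truthfully and working is optimal for every $H$, so the mechanism is BIC. Its profit is $\E[\profit(x^H,\beta^H)]$. The value of $\LP(\X_H)$ is never negative, so Lemmas~\ref{lem:mix} and~\ref{lem:sample} bound the profit from below by $((1-\delta)^3-\delta)\SUP\ge(1-\epsilon)\SUP$.
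\end{proof}

\appendix
\section*{Appendix}
\section{General Actions and Outcomes}\label{app:general}

Suppose that type $\tau$ has an explicitly listed, finite, nonempty set of actions on each task $m$. Action $a$ costs $c_{\tau,m,a}\ge0$ and induces a distribution $F_{\tau,m,a}$ on a finite set $\Omega$ of outcomes. Task $m$ has a reward vector $r_m\in[0,1]^\Omega$. An assigned agent receives a contract in $\R_+^\Omega$ and a recommended action. It may then take any of its actions, or quit with utility zero. IR now requires the recommendation to be a best option for the reported type. In the BIC constraint, a misreporting agent takes its best option after seeing the contract. A mechanism is regular if, given an agent's own report and task, the recommendation is drawn from a fixed distribution and determines the contract.

\begin{proposition}
Theorems~\ref{thm:main} and~\ref{thm:fptas} hold in this model, except that $\varphi$ need not have the form~\eqref{eq:virtual}.
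\end{proposition}
\begin{proof}
The proofs of both theorems use the incentive model only through the cone $\C$ and Lemmas~\ref{lem:regular}, \ref{lem:mix} and~\ref{lem:dual}. We give their counterparts.

\paragraph{Interim values} For $e=(\tau,m,a)$, let $x_e$ be the probability that report $\tau$ leads to task $m$ and recommendation $a$. Let $\beta_e\in\R_+^\Omega$ be the expectation of the contract times the indicator of this event. For a type $\tau'$ of the same agent, put
\[
u_e\coloneqq F_e\cdot\beta_e-c_ex_e,\qquad f_{\tau'}(e)\coloneqq\max_{a'}\big[F_{\tau',m,a'}\cdot\beta_e-c_{\tau',m,a'}x_e\big]_+ .
\]
The cone $\C$ now consists of the pairs $(x,\beta)\ge0$ such that
\[
u_{\tau,m,a}\ge f_\tau(\tau,m,a)\quad\text{and}\quad\sum_{m,a}u_{\tau,m,a}\ge\sum_{m,a}f_\tau(\tau',m,a)
\]
for all indices. The objective is $\profit(x,\beta)\coloneqq\sum_e\mu_\tau F_e\cdot(x_er_m-\beta_e)$. Membership in $\X$ or $\X_H$ is imposed on the sums $X_{\tau,m}\coloneqq\sum_ax_{\tau,m,a}$.

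Each $f_{\tau'}(e)$ is convex and positively homogeneous in $(x_e,\beta_e)$, so Jensen's inequality gives the first part of Lemma~\ref{lem:regular}. For the converse, after assigning $m$ to an agent who reported $\tau$, recommend $a$ with probability $x_e/X_{\tau,m}$ and offer the contract $\beta_e/x_e$. The constraints above are then exactly IR and BIC. The same construction applies conditionally on $H$ in Section~\ref{sec:approx}.

\paragraph{Restoring validity} Let $Q$ be the set of points of $\C$ with $X_{\tau,m}\le1/(NM)$ for all $(\tau,m)$. These points are feasible, since they can be obtained by giving a uniform task to a uniform agent and cancelling at random. Lemma~\ref{lem:support} and its proof apply unchanged when each $\beta_e$ is a vector. Since $Q$ is explicit and contains the valid point $0$, we obtain in polynomial time a set $Z$ and a valid point $(x^\circ,\beta^\circ)$ with $x^\circ_e>0$ outside $Z$. This point takes the role of the uniform rule.

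Every valid feasible solution, divided by $NM$, lies in $Q$, and hence has $\beta_e=0$ on $Z$. We may therefore add these equations to $\C$. After this, mixing any point of $\C$ with a positive multiple of $(x^\circ,\beta^\circ)$ gives a valid point. Letting the mixing weight tend to zero shows that $\LP(\X)$ has value $\SUP$.

Let $\Gamma$ be the maximum of $\profit$ over $Q_Z$, and let $V\coloneqq[-\profit(x^\circ,\beta^\circ)]_+$. Then $\Gamma\le1$, and scaling gives $\Gamma\le\SUP\le NM\Gamma$. If $\Gamma=0$, assigning nothing is optimal. Otherwise, Lemma~\ref{lem:mix} holds with these values of $\Gamma$ and $V$, by the same calculation.

\paragraph{Virtual utilities} Treat $X\in\X$ as a separate variable, and dualize the equations $X_{\tau,m}=\sum_ax_{\tau,m,a}$ with multipliers $\mu_\tau\varphi(\tau,m)$. The Lagrangian is $\sum\mu_\tau\varphi(\tau,m)X_{\tau,m}$ plus a linear function on the cone $\C$. For optimal multipliers, that linear function is bounded above on $\C$, so its maximum is zero. Strong duality gives $\SUP=\max_{X\in\X}\sum\mu_\tau\varphi(\tau,m)X_{\tau,m}$, and every optimal solution attains this maximum. These are the consequences of Lemma~\ref{lem:dual} used in Theorem~\ref{thm:main}.
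\end{proof}

\end{document}
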